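# The exact even-spin spectrum of four-field operators and the limit points of the anomalous dimensions in the scalar $\phi^4$ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop anomalous dimensions of symmetric traceless operators with $n$ fields and $l$ derivatives in the critical $\phi^4$ theory are studied. The eigenvalue problem for $n=4$ and even $l$, so far treated numerically, is solved by an explicit continued fraction. The eigenvalues are counted and localized, and their large-spin asymptotics is derived, including a Bessel-function crossover. For arbitrary $n$ it is proved that the limit points of the spectrum are exactly the sums of eigenvalues from lower levels, as conjectured by Derkachov and Manashov. The spectra of all levels together are shown to be dense in $[0,\infty)$.

## 1. Introduction

In $D=4-2\epsilon$ dimensions the symmetric traceless operators of the critical $\phi^4$ theory have anomalous dimensions $\frac23\lambda\epsilon+O(\epsilon^2)$. Here $\lambda$ is an eigenvalue of an operator $H$ found by Kehrein, Wegner and Pis'mak [2,3], who solved the cases of two and three fields.

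Derkachov and Manashov [1] solved the case of four fields and odd spin $l$. For even $l$ they obtained the eigenfunctions with $\lambda=1$, and observed numerically that the other eigenvalues move through fixed intervals as $l$ grows. Henriksson, Kravchuk and Oertel [6] carried the numerics to $l=700$ and to complex spin. They fitted the large-spin expansions of individual trajectories and noticed that these expansions set in later for higher trajectories. The large-spin terms were also studied by effective Hamiltonian methods [7]. We know of no exact solution for even spin.

For general $n$, it was shown in [1] that every eigenvalue reappears as a limit point on higher levels. Kehrein [4] conjectured that any sum of two eigenvalues is a limit point, and this was proved in [5]. The converse, that there are no other limit points, was left in [5] as a conjecture.

We settle both problems. Sec. 2 recalls the eigenvalue problem. Sec. 3 gives the solution for four fields and even spin; its main tool is a Dunkl operator that lowers the spin. Sec. 4 treats arbitrary $n$. Two calculations are placed in the Appendices.

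## 2. The eigenvalue problem

We use the following facts from [1,3,5]. The conformal operators with $n$ fields and spin $l$ form the space $C(n,l)$ of symmetric, translation invariant, homogeneous polynomials of degree $l$ in $z_1,\dots,z_n$. On it $H=\sum_{i<j}P_{ij}$, where

$$P_{ij}\psi=\int_0^1d\alpha\;\psi\big|_{z_i,\,z_j\to\alpha z_i+(1-\alpha)z_j}.\tag{2.1}$$

The $P_{ij}$ are orthogonal projectors if the monomials are taken to be orthonormal. The kernel of $H$ consists of the multiples of $\Omega_n=\prod_{i<j}(z_i-z_j)^2$.

Dividing each monomial by the factorials of its exponents gives the equivalent form

$$P_{ij}\psi=\int_0^1d\alpha\;\psi\big|_{z_i\to\alpha(z_i+z_j),\ z_j\to(1-\alpha)(z_i+z_j)}.\tag{2.2}$$

In this form a total derivative is multiplication by $\sum z_i$. We remove total derivatives by restricting to the simplex $\Delta_n=\{z_i\ge0,\ \sum z_i=1\}$ with the uniform measure. Then the $P_{ij}$ are conditional expectations in $L^2(\Delta_n)$, and spin $l$ corresponds to the orthogonal polynomials of degree $l$.

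## 3. Solution for four fields and even spin

Put

$$m=l+1,\quad J^2=(l+1)(l+2),\quad \mu=\frac2{\lambda-1},\quad \nu=(-1)^l\mu,\quad \mu_k=(-1)^{k-1}k .$$

For all $l\geq0$, even and odd, define rational functions of $\mu$ by the continued fraction

$$y_0=2-\frac1\mu,\qquad y_l=\frac{m\,y_{l-1}+l\,\theta_l}{l+m\,\theta_l\,y_{l-1}},\qquad \theta_l=\frac{2\nu}{m+\nu}.\tag{3.1}$$

**Theorem 1.** *Let $l$ be even. The eigenvalues $\lambda\ne0,1$ of $H$ on $C(4,l)$ are simple, and they are exactly the roots $\lambda\neq0,1$ of*

$$(l+2)(2-\lambda)\,y_l=4.\tag{3.2}$$

*For $l\ge4$ there are $\lfloor(l+4)/3\rfloor$ of them, and $\lambda=1$ has multiplicity $\lfloor(l-4)/6\rfloor$.*

Let $U_k$ be the open interval with ends $-\mu_{k-1}$ and $\mu_k$. Thus $U_1=(0,1)$, $U_4=(-4,-3)$, $U_5=(4,5)$, and so on.

**Theorem 2.** *For even $l\ge8$ these eigenvalues, written in terms of $\mu$, lie one in each of the intervals*

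$$U_1,\qquad(1,2),\qquad(3,4),\qquad U_k\quad\big(4\le k\le(l+4)/3\big).$$

*For $k=1$ and $k\ge4$, the eigenvalue in $U_k$ moves strictly monotonically towards $\mu_k$ as $l$ grows.*

This is the arrangement found numerically in [1]. We bound the number of eigenvalues from above, show that each root of (3.2) is an eigenvalue, and then find enough roots.

### 3.1. The eigenvalue $\lambda=1$

Let $l$ be even. As in [1], restrict to the diagonal: $u=R\psi=\psi(x_1,x_1,x_2,x_3)$. Write $p=x_1-x_2$, $q=x_1-x_3$, $r=x_2-x_3$. Let $V_l$ be the space of translation invariant homogeneous polynomials $u$ of degree $l$ that are symmetric in $x_2,x_3$.

Take the monomials orthogonal with $\|x_1^ax_2^bx_3^c\|^2=1/(a+1)$, so that $R^*R=P_{12}$. If $\mathcal S$ is the symmetrizer, then $H=6\mathcal SR^*R\mathcal S$. Its nonzero eigenvalues, with multiplicities, are those of $\tilde H=6R\mathcal SR^*$ on $V_l$. Summing over the six pairs gives

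$$\tilde H=1+2T+Y,\qquad T=X_2+X_3,\qquad X_2u=\frac1p\int_{x_2}^{x_1}u(s,x_1,x_3)\,ds .$$

Here $X_3$ is obtained from $X_2$ by interchanging the labels 2 and 3. Both are self-adjoint contractions, being of the form $R\,(\text{transposition})\,R^*$. The last term is

$$Yu=b(u)\,v,\qquad v=\frac{q^m-p^m}{m\,r},\qquad u(x_1,x_2,x_2)=b(u)\,p^l .$$

It coincides with the projector (2.1) in the variables $x_2,x_3$, so $b(u)=\langle v,u\rangle/\langle v,v\rangle$.

Let $s_{ij}$ interchange $x_i$ and $x_j$. Take a totally symmetric translation invariant polynomial $f$ of degree $l-1$, and put $G=pqf$. Then

$$T\partial_1G=-\frac{s_{12}G}p-\frac{s_{13}G}q=rf-rf=0 .$$

For $l\ge4$ there are $\lfloor(l-4)/6\rfloor+1$ independent $f$. Since $Y$ has rank one, $\lambda=1$ has multiplicity at least $\lfloor(l-4)/6\rfloor$, as found in [1]. The rank of $H$ is $l/2$ for $l\ge2$ [1]. Hence **at most $\lfloor(l+4)/3\rfloor$ eigenvalues, counted with multiplicity, differ from 0 and 1.**

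### 3.2. The equation for the nondegenerate eigenvalues

Define

$$h(\mu)=b\big(T(1-\mu T)^{-1}v\big),\qquad Z_l=-\frac1h,\qquad F_l=Z_l-\frac{\mu^2}{\mu-2}.$$

The resolvent is taken on the subspace generated from $v$ by $T$. The vector $u=(1-\mu T)^{-1}v$ satisfies $\tilde Hu=\lambda u$ when $b(u)=2/\mu$. Since $b(u)=1+\mu h$, every nonzero root of $F_l$ gives an eigenvalue.

To calculate $h$ we use the commuting Dunkl operators [8] in the form of [9]:

$$\nabla_i=\partial_i+\mu\sum_{j\ne i}\frac1{x_i-x_j}\,s_{ij}.$$

On translation invariant functions $\nabla_1+\nabla_2+\nabla_3=0$.

Let $\mu$ be generic, $u=(1-\mu T)^{-1}v$, and $G=\frac12\big(\int_{x_2}^{x_1}+\int_{x_3}^{x_1}\big)u(s,x_2,x_3)\,ds$. By homogeneity $G(x_2,x_2,x_3)=\kappa r^m$ for a constant $\kappa$. Then $X_2u=(\kappa q^m-s_{12}G)/p$, and similarly for $X_3$. It follows that

$$h=4\kappa,\qquad \nabla_1G=v+\mu\kappa\Big(\frac{q^m}p+\frac{p^m}q\Big).\tag{3.3}$$

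We now lower the degree of this relation to zero. Consider homogeneous rational functions of $p,q$ of degree $d$, with poles only on $pqr=0$. Take them modulo the image of $\nabla_1$ and modulo the functions with $s_{23}f=-(-1)^df$. The classes satisfy

$$[f(p,q,r)]=[f(-q,-p,r)].$$

The operator $\mathcal N=\frac12(\nabla_2-\nabla_3)$ commutes with $\nabla_1$ and anticommutes with $s_{23}$. It therefore acts on classes, where it equals

$$-\nabla_3=-\partial_3+\mu\big(q^{-1}s_{13}+r^{-1}s_{23}\big).$$

For $l$ of either parity put $\alpha_l=[q^m/p]$, $\beta_l=[q^m/r]$, $\gamma_l=[q^l]$. We have

$$\nabla_1q^m=(m-\nu)q^l+\mu\frac{r^m}p,\qquad \nabla_1\frac{q^{m+1}}r=(m+1)\frac{q^m}r+\mu\frac{r^{m+1}}{pq}-\nu\frac{q^m}p .$$

Since $[r^{m+1}/pq]=[r^m/p-r^m/q]=2[r^m/p]$, these give

$$(m+1)\beta_l=2(m-\nu)\gamma_l+\nu\alpha_l.\tag{3.4}$$

Applying $-\nabla_3$ and using $q=p+r$, we find

$$\mathcal N\alpha_l=(m+\nu)\alpha_{l-1}+2\nu\beta_{l-1},\qquad \mathcal N\gamma_l=(l+\nu)\gamma_{l-1}+\nu\beta_{l-1}.$$

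Eliminating $\gamma_l$ and $\gamma_{l-1}$ by (3.4) gives

$$(m+1)\,\mathcal N\beta_l=m\big(2\nu\alpha_{l-1}+(m+\nu)\beta_{l-1}\big).$$

In degree zero $2\beta_0=[1]$. The identity $\nabla_1(p+q)=2-4\mu+\mu(p/q+q/p)$ gives $\mu\alpha_0=(2\mu-1)[1]$. Therefore $\mathcal N^l$ sends $(m+1)\beta_l$ to $D_l[1]$ and $\mu\alpha_l$ to $C_l[1]$, where

$$\binom{D_l}{C_l}=\begin{pmatrix}m+\nu&2(-1)^lm\\ 2(-1)^l\mu^2/m&m+\nu\end{pmatrix}\binom{D_{l-1}}{C_{l-1}},\qquad \binom{D_0}{C_0}=\binom1{2\mu-1}.\tag{3.5}$$

We must check that $[1]\ne0$ for noninteger $\mu$. Otherwise $1=\nabla_1g$ with $g$ of degree one and $s_{23}g=g$. Let $i\ge0$ be the order of the pole of $g$ at $p=0$ and $q=0$, and $j\geq0$ the order at $r=0$.

If $j>i$, the pole of $\partial_1g$ at $r=0$ is not cancelled, so $j\le i$. If $i>0$, the coefficient of $p^{-i-1}$ in $\nabla_1g$ is proportional to $(-1)^i\mu-i\neq0$, so $i=0$. Thus $g$ is a multiple of $p+q$. But $\nabla_1(p+q)$ is not constant, which is a contradiction.

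Eq. (3.3) says that $\beta_l/m+\mu\kappa\alpha_l=0$. Applying $\mathcal N^l$ gives $\kappa=-D_l/(J^2C_l)$. Put $w_l=C_l/D_l$. By (3.5), $mw_l/\mu$ satisfies (3.1), so it equals $y_l$. As identities of rational functions,

$$Z_l=\frac{J^2w_l}4,\qquad F_l=\frac{\mu(l+2)}4\,(y_l-y_l^*),\qquad y_l^*=\frac{4\mu}{(l+2)(\mu-2)}.\tag{3.6}$$

Thus $F_l=0$ is eq. (3.2). The point $\mu=2$ is not a root of either equation, because $y_l(2)$ is finite (directly for $l\le4$, and by Step 1 below for $l\ge6$).

For $l=0$ we obtain $\lambda=6$. For $l=2,4,6$ the numerator of $F_l$ is, up to a constant, $\mu+2$ times

$$5\mu-3,\qquad(7\mu-5)(\mu-6),\qquad33\mu^3-226\mu^2+424\mu-210$$

respectively. Each has $l/2$ distinct roots, which proves Theorem 1 for $l\le6$. These roots are the first three rows of Table 1 in [1].

### 3.3. The position of the eigenvalues

By the spectral theorem $h=\sum_i\rho_i/(\tau_i-\mu)$, with real $\tau_i$, $\rho_i>0$ and $\sum\rho_i\le1$. The Cauchy inequality gives $Z_l'=h'/h^2\ge1$, while $(\mu^2/(\mu-2))'<1$. So $F_l$ increases between its poles. In particular, **if $\mu'<\mu''$ and $F_l(\mu')<0<F_l(\mu'')$, there is a root in $(\mu',\mu'')$.**

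Let $l$ be even, $t=l+2$ and $N=t(t+1)$. Two steps of (3.5) give

$$w_{l+2}=\frac{M_{21}+M_{22}w_l}{M_{11}+M_{12}w_l},\tag{3.7}$$

$$M_{11}=N-\mu-5\mu^2-\frac{4\mu^2}t,\qquad M_{12}=-2\mu(2t+1),$$

$$M_{21}=-\frac{2\mu^2(1+\mu)(2t+1)}N,\qquad M_{22}=N-\mu-5\mu^2+\frac{4\mu^2}{t+1}.$$

Substituting $y_l=y_l^*$ in (3.7) yields

$$F_{l+2}=-\frac{(2t+1)\,\mu^2(\mu+2)}{2t(t-1)(\mu-2)^2}\,\frac QP,\tag{3.8}$$

$$P=M_{11}-\frac{8\mu^3(2t+1)}{t(t-1)(\mu-2)},\qquad Q=N(\mu-2)(\mu-3)-2(3\mu^2+\mu+2).$$

Here $P$ is the denominator of (3.7) at $y_l=y_l^*$.

The following Lemma is proved in Appendix A.

**Lemma 1.**

(a) *At $\mu=-\mu_j$, $j\ge2$, one has $y_{3j-1}=-1$.*

(b) *At $\mu=\mu_k$, $k\ge2$, one has $l^2w_l\to\mu^2(1+\mu)$ as $l\to\infty$ through even values.*

(c) *For even $l\ge2$: $Z_l(0)=-J^2/4$, $Z_l(1)=1/2$ and $Z_l(3)=9-360/(J^2+48)$.*

**Step 1.** *At $\mu=-\mu_j$, $j\geq2$, $y_l$ is finite and negative for all even $l\ge3j-1$.*

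For the first such $l$ this is Lemma 1(a), followed if necessary by one step of (3.1) with $\theta=2j/(4j+1)$. For $t>3j$ we have $M_{11},M_{22}>0$, while $\mu M_{12}$ and $\mu M_{21}$ are negative. So (3.7) preserves the condition $w/\mu<0$.

**Step 2.** *Let $k\ge4$, $\mu\in\overline U_k$, and let $l\ge3k-4$ be even. If $y_l\le y_l^*$ or $y_l=\infty$, then $y_{l+2}$ is finite and less than $y_{l+2}^*$.*

First, $P$ and $Q$ are positive:

- For odd $k$ we have $t\ge3k-1\ge14$. Then $N/\mu^2\ge8.4$ and $(N-P)/\mu^2<8.1$.
- For even $k$ we have $t\ge3k-2\ge10$. Then $N/\mu^2>6.8$ and $(N-P)/\mu^2<6.7$. For $k=4$ this uses $\mu/(\mu-2)\le2/3$.
- In both cases $N\ge110$, $(\mu-2)(\mu-3)\ge\mu^2/8$ and $2(3\mu^2+\mu+2)\le7\mu^2$, so $Q>0$.

The denominator of (3.7) decreases with $y_l$, so it is positive for $y_l\le y_l^*$. The map $y_l\mapsto y_{l+2}$ is therefore monotone on $[-\infty,y_l^*]$, and it suffices to look at the ends. At infinity its value is negative, because $M_{22}>P>0$, whereas $y_{l+2}^*>0$. At $y_l^*$, (3.8) gives $\mu F_{l+2}<0$, as required.

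**Step 3.** *For $k\geq4$ and even $l\ge3k-4$ there is a root in $U_k$.*

At $\mu=\mu_k$, Lemma 1(b) gives

$$l\,(y_l-y_l^*)\to\frac{\mu(\mu-3)(\mu+2)}{\mu-2}>0 .$$

By Step 2 this is possible only if $y_l$ is finite and exceeds $y_l^*$ for every even $l\ge3k-4$. So $\mu F_l>0$ at $\mu_k$. By Step 1, $\mu F_l<0$ at $-\mu_{k-1}$. For either sign of $\mu$, $F_l$ is thus negative at the left end of $U_k$ and positive at the right end.

**Step 4.** *For even $l\ge8$ there are roots in $(0,1)$, $(1,2)$ and $(3,4)$.*

- By Lemma 1(c), $F_l(0)<0<F_l(1)$.
- Since $Z_l(1)>0>Z_l(2)$, $Z_l$ has a pole in $(1,2)$. Between the last such pole and 2, $F_l$ runs from $-\infty$ to $+\infty$.
- We have $F_l(3)<0$. For $l\ge12$, $Z_l(3)>0>Z_l(4)$, so there is a pole in $(3,4)$ and a root before it. For $l=8,10$, (3.5) gives $Z_8(4)=3580/377$ and $Z_{10}(4)=9920/901$. Both exceed 8, so $F_l(4)>0$.

We have found $\lfloor(l+4)/3\rfloor$ distinct eigenvalues other than 0 and 1. By Sec. 3.1 they are simple and there are no others. This proves Theorem 1 and the first part of Theorem 2.

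Finally, let $\mu$ be the root of $F_l$ in $U_k$. We know that $P,Q>0$ for $k\ge4$, and for $k=1$ this is immediate. By (3.8), $\mu F_{l+2}(\mu)<0$, whereas $\mu_kF_{l+2}(\mu_k)>0$. The root of $F_{l+2}$ therefore lies strictly between $\mu$ and $\mu_k$. ∎

### 3.4. The large spin limit

Let $S_1(m)=\sum_{j=1}^m1/j$, and let $I_a,K_a$ be the modified Bessel functions.

**Theorem 3.** *Let $l$ be even.*

(i) *Fix $k=1$ or $k\ge3$. As $l\to\infty$, the eigenvalue with $\mu\in U_k$ (for $k=3$, with $\mu\in(3,4)$) is*

$$\lambda=1+\frac2{\mu_k}+\frac{8k(\mu_k-3)(\mu_k+2)}{(\mu_k-2)\,l^2}+O(l^{-3}).$$

(ii) *The eigenvalue with $\mu\in(1,2)$ is*

$$\lambda=2+\frac{32S_1(l+1)-88+o(1)}{J^2}.$$

(iii) *As $k\to\infty$, the eigenvalue in $U_k$ satisfies, uniformly in $l\ge3k-4$,*

$$|\mu|=k-1+\frac2\pi\arctan\frac{K_1(2k^2/l)}{\pi I_1(2k^2/l)}+o(1).$$

The proof is in Appendix B. Terms of the types (i) and (ii) appear for individual trajectories in [6,7]; here they are proved for all trajectories.

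Part (iii) shows that the $k$-th eigenvalue stays near $|\mu|=k-1$ while $l\ll k^2$ and crosses its interval at $l\sim k^2$. This proves the observation of [1] that new eigenvalues appear at the ends of the intervals. It also accounts for the late onset of the large-spin regime seen in [6].

## 4. The structure of the spectrum for arbitrary $n$

Let $\Sigma_n$ be the set of eigenvalues of $H$ on $\bigoplus_lC(n,l)$, with $\Sigma_1=\{0\}$. A *limit point* is an accumulation point of $\Sigma_n$ or an eigenvalue of infinite multiplicity on this space. Equivalently, it is a point of the essential spectrum of $H$ on the symmetric functions in $L^2(\Delta_n)$.

**Theorem 4.** *The limit points on level $n$ are exactly the numbers*

$$\lambda_1+\dots+\lambda_r,\qquad r\ge2,\quad\lambda_i\in\Sigma_{n_i},\quad n_1+\dots+n_r=n.$$

Theorem 1 of [5] implies that $\lambda_1+\lambda_2$ is a limit point on level $n_1+n_2$ whenever $\lambda_i\in\Sigma_{n_i}$. The set of limit points is closed, so iteration shows that all the listed numbers are limit points.

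For the converse we adapt the Weinberg–van Winter argument from $N$-body quantum mechanics [10]. It rests on a compactness property, which we prove first.

Let $A\subset\{1,\dots,n\}$ and $z_A=\sum_{i\in A}z_i$. The ratios $z_i/z_A$, $i\in A$, are uniformly distributed on a simplex $\Delta_A$ and are independent of $\zeta_A=(z_j)_{j\notin A}$. Thus $L^2(\Delta_A)$ is a tensor factor of $L^2(\Delta_n)$. Let $\mathcal K_A$ consist of the operators that are compact on this factor and act as the identity on the other. For example, $P_{ij}\in\mathcal K_{\{i,j\}}$.

**Lemma 2.** *If $A\cap B\ne\emptyset$, then $\mathcal K_A\mathcal K_B\subset\mathcal K_{A\cup B}$.*

*Proof.* Both classes act only on $L^2(\Delta_{A\cup B})$. So we may assume that $A\cup B$ is the whole set and that $A,B$ are proper subsets. Let $E_A$ be the conditional expectation given $\zeta_A$. The operators $fE_Ag$, with $f,g$ bounded functions on $\Delta_A$, span a dense subspace of $\mathcal K_A$. It is therefore enough to show that $E_A\varphi E_B$ is compact for every bounded function $\varphi$.

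Put $s=1-z_A$ and $s'=1-z_B$. The variables $\zeta_A$ and $\zeta_B$ are disjoint. Their joint density is proportional to $(1-s-s')^{|A\cap B|-1}$ on $s+s'<1$, and so is bounded. Their separate densities are proportional to $(1-s)^{|A|-1}$ and $(1-s')^{|B|-1}$. Cut off to $s,s'\le1-\delta$, the operator thus has a bounded kernel and is Hilbert–Schmidt.

The part with $s>1-\delta$ has norm at most $\|\varphi\|_\infty\|1_{s>1-\delta}E_B\|$, and

$$\|1_{s>1-\delta}E_B\|^2\le\operatorname{ess\,sup}\,\Pr(s>1-\delta\mid\zeta_B)\le\Pr(s/z_B>1-\delta).$$

The last step uses $s\le s/z_B$ and the independence of $s/z_B$ from $\zeta_B$. The bound tends to zero with $\delta$, since $s/z_B<1$ almost surely. The part with $s'>1-\delta$ is treated in the same way. ∎

*Proof of Theorem 4.* A product of operators $P_{ij}$ defines a graph on $\{1,\dots,n\}$. By Lemma 2 and induction on its length, the product equals $\prod_AO_A$ with $O_A\in\mathcal K_A$, where $A$ runs over the connected components. In particular, **a product with a connected graph is compact.**

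For a partition $\pi$ of $\{1,\dots,n\}$, let $H_\pi$ be the sum of the $P_{ij}$ with $i,j$ in one block. Let $f$ be a polynomial. The expansion of $f(H_\pi)$ consists of those terms of $f(H)$ whose components refine $\pi$. By Möbius inversion, the sum of the connected terms is

$$\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,f(H_\pi).\tag{4.1}$$

So (4.1) is compact for polynomial $f$, and by uniform approximation for all continuous $f$.

On functions symmetric within each block, $H_\pi$ has spectrum $\overline\Sigma_{n_1}+\dots+\overline\Sigma_{n_r}$, where the $n_i$ are the block sizes. Let $\Lambda$ be the union of these compact sets over all partitions with $r\ge2$, and take $f=\operatorname{dist}(\cdot,\Lambda)$. On totally symmetric functions every term of (4.1) except $f(H)$ vanishes. Hence $f(H)$ is compact there, and all limit points lie in $\Lambda$.

Each point of $\overline\Sigma_{n_i}$ is an eigenvalue or a limit point on a lower level. Induction on $n$ removes the closures. ∎

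For $n=4$ the limit points are $1$, $2$ and $1+2/\mu_k$ (which is $0$ for $k=2$), in agreement with Theorem 3. At fixed $n$ the spectrum is a closed countable set. The union over $n$ behaves quite differently.

**Theorem 5.** *For every $n\ge2$, $H$ has an eigenvalue with $0<\lambda\le\pi/(2n-2)$ on $C(n,n(n-2))$ or at a lower spin. Consequently $\bigcup_n\Sigma_n$ is dense in $[0,\infty)$.*

*Proof.* We use the form (2.1). No monomial of $\Omega_n$ omits two variables, so

$$\chi=\Big(\Omega_n-\sum_i\Omega_n|_{z_i=0}\Big)\Big/(z_1\cdots z_n)$$

is a symmetric polynomial. Its degree $n(n-2)$ is below that of $\Omega_n$, so it is orthogonal to the kernel of $H$.

Dyson's formula $\|\Omega_n\|^2=(2n)!/2^n$ gives $\|\chi\|^2=2n(n-1)\|\Omega_{n-1}\|^2$. Also

$$\chi(s,s,z_3,\dots,z_n)=-2z_3\cdots z_n\,\Omega_{n-1}(s,z_3,\dots,z_n).$$

Hence $\langle\chi,H\chi\rangle/\|\chi\|^2=\sum_jp_j/(j+1)$. Here $p_j$ is the fraction of $\|\Omega_{n'}\|^2$, $n'=n-1$, carried by the monomials of degree $j$ in the first variable.

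The $p_j$ are given by Sutherland's calculation [11], which we recall. The function $(x-1)\sum p_jx^j$ is proportional to the integral, over $z_2,\dots,z_{n'}$ on the unit circle, of $\prod z_i^{2-2n'}$ times the Vandermonde determinant with simple points $x,1$ and double points $z_i$. In the Laplace expansion each $z_i$ takes a pair of exponents $\{a,2n'-1-a\}$ with weight $2n'-1-2a$, and one pair is left for $x,1$. After normalization,

$$\sum_jp_jx^j=\frac1{n'}\sum_{a=0}^{n'-1}\frac{x^a+\dots+x^{2n'-2-a}}{2n'-1-2a}.$$

The mean of $1/(j+1)$ over $a\le j\le2n'-2-a$ is at most $[(a+\frac12)(2n'-a-\frac12)]^{-1/2}$. This follows from convexity and the inequality between the logarithmic and geometric means. Using convexity again,

$$\sum_j\frac{p_j}{j+1}\le\frac1{n'}\int_0^{n'}\frac{dx}{\sqrt{x(2n'-x)}}=\frac\pi{2n'}.$$

Every eigenvalue on symmetric polynomials of a given degree belongs to a conformal operator of that or a lower spin, so the first assertion follows. All positive integer multiples of these eigenvalues lie in the closure of $\bigcup_n\Sigma_n$, which gives the second. ∎

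## Appendix A

Here we prove Lemma 1. For any solution of the recurrence (3.5) put $W_l=D_l-(-1)^lC_l$. Then

$$mW_l=(m-\nu)(mW_{l-1}+2\nu D_{l-1}),\qquad2\nu D_l=m\big[(m+3\nu)W_{l-1}-W_l\big],\tag{A.1}$$

and so

$$(m+1)W_{l+1}=(m+1+\nu)\big[(2m+1)W_l-m(m+3\nu)W_{l-1}\big].\tag{A.2}$$

Let $\sigma_i=i-(-1)^i\mu$. One solution of (A.2) is

$$W_l^\circ=\sigma_1\cdots\sigma_m\,\Phi_m,\qquad\Phi_m=\sum_{s=0}^m\frac{(\mu)_s(-\mu)_s(\frac12)_s(-m)_s\,4^s}{s!^2\,\sigma_m\sigma_{m-1}\cdots\sigma_{m-2s+1}}.\tag{A.3}$$

To check this, put $e=\sigma_{m+1}/2$, $f=\sigma_m/2$ and

$$u_s=\frac{(\mu)_s(-\mu)_s(\frac12)_s(-m-1)_s}{s!^2(1-e)_s(1-f)_s}.$$

The $s$-th terms of $\Phi_{m+1},\Phi_m,\Phi_{m-1}$ are $u_s$ times, respectively,

$$\frac{(s-e)(s-f)}{ef},\qquad\frac{(s-m-1)(s-f)}{(m+1)f},\qquad\frac{(s-m-1)(s-m)}{m(m+1)}.$$

Multiply the polynomial identity

$$\begin{aligned}&(s^2-\nu^2)(s+\tfrac12)(s-m-1)-s^2(s-e)(s-f)\\&\quad=-(m+1)^2(s-e)(s-f)+(m+1+\nu)(s-m-1)\big[(m+\tfrac12)(s-f)-\tfrac14(m+3\nu)(s-m)\big]\end{aligned}$$

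by $u_s$ and sum over $s$. The left side telescopes to zero, and the right side gives (A.2).

The initial values $W_{-1}^\circ=1$, $W_0^\circ=1-\mu$ correspond to $(D_0^\circ,C_0^\circ)=(2,1+\mu)$. For $\mu\neq1$ this vector is independent of $(D_0,C_0)$. Note also that the matrix in (3.5) has determinant $(m+3\nu)(m-\nu)$.

**(a)** At $\mu=-\mu_j$ the only vanishing $\sigma_i$ is $\sigma_j$. In $W_l^\circ$ the terms with $s>j$ vanish because of $(\mu)_s(-\mu)_s$. For $m\ge3j$ the other terms contain the factor $\sigma_j$. So $W_l^\circ=0$ for $m\ge3j$, and by (A.1) the vector $(D_l^\circ,C_l^\circ)$ vanishes at $m=3j$.

The matrices with $m<3j$ are invertible, and the one with $m=3j$ has rank one. It therefore does not annihilate the independent solution $(D,C)$. Since $\theta=-1$ at this step, $y_{3j-1}=-1$.

**(b)** Let $\mu=\mu_k$. Then $y_0>0$, and $\theta_l>0$ for $m\le k$, so $y_l>0$ and $(D_l,C_l)\ne0$ up to $m=k$. At $m=k$ we have $W_l=0$ by (A.1). All later matrices are invertible.

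Truncate (A.3) at $s=k$. The only vanishing $\sigma_i$ is now $\sigma_{-k}$, so the same telescoping shows that the truncated expression satisfies (A.2) for $m>k$. The truncated $\Phi_m$ tends to 1 as $m\to\infty$, and at $m=k$ it equals ${}_2F_1(-k,k;1;1)=0$. Hence $W_l$ is a nonzero multiple of the truncated solution for $m\ge k$.

By (A.1), $w_l$ is then a rational function of $l$ for large even $l$. It is not identically $0$ or $\infty$, because $M_{21},M_{12}\ne0$. Substitute $w_l\sim c\,l^d$ in (3.7), written as

$$M_{11}(w_{l+2}-w_l)=M_{21}+(M_{22}-M_{11})w_l-M_{12}w_lw_{l+2}.$$

For $d\ge0$ nothing balances the last term. For $d<0$ the leading terms give $2dc\,l^{d+1}=-4\mu^2(1+\mu)/l$. So $d=-2$ and $c=\mu^2(1+\mu)$.

**(c)** Induction with (3.5) gives the following values of $w_l$ for $l\ge2$.

| | $\mu=0$ | $\mu=1$ | $\mu=3$ |
|---|---|---|---|
| $l$ even | $-1$ | $2/J^2$ | $\dfrac{36(J^2+8)}{J^2(J^2+48)}$ |
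| $l$ odd | $-1/3$ | $0$ | $\dfrac{18}{J^2+16}$ |

Together with (3.6) they prove (c). ∎

## Appendix B

Here we prove Theorem 3. The spin $l$ is even throughout.

**The spectral weights of $v$.** Consider $X_2$ on all translation invariant polynomials of degree $l$, with basis $f_j=p^jq^{l-j}$. Its inverse is $A=\partial_1\,p\,s_{12}$, and $Af_j=\mu_{j+1}p^j(q-p)^{l-j}$. So $A$ has eigenvalues $\mu_1,\dots,\mu_m$. Also $A^2=-\partial_1p\,\partial_2p$, which gives

$$A^2f_j=(j+1)^2f_j+(j+1)(l-j)f_{j+1}.$$

Put $g_i=\sum_j\binom jif_j$. Then

$$g_0=mv,\qquad b(g_i)=\binom m{i+1},\qquad\big(A^2-(i+1)^2\big)g_i=(i+1)(l+i+3)\,g_{i+1}.$$

Hence, for $0\le i\le l$,

$$b\Big(\prod_{a=1}^i(A^2-a^2)\,v\Big)=\frac{(l+3)_i\,l!}{(i+1)(l-i)!}=\sum_{k=1}^m\frac{2k}{J^2}\prod_{a=1}^i(k^2-a^2),$$

where the last sum telescopes. These moments determine the weights. The unit vector along $v$ is therefore $\hat v=J^{-1}\sum_k\sqrt{2k}\,e_k$, with orthonormal $e_k$ and $X_2e_k=e_k/\mu_k$. The same holds for $X_3$ with $e_k'=s_{23}e_k$.

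**The limit of $h$.** Integration gives $X_2v=X_3v=(p^{m+1}+q^{m+1}-r^{m+1})/(J^2pq)$. So, for expectation values in $\hat v$,

$$J^2\langle T\rangle=4,\qquad J^2\langle T^2\rangle=8S_1(m),\qquad J^2\langle T^3\rangle=\sum_{k\le m}\frac{16}{k\mu_k},$$

$$JT^2\hat v=\sum_{k\le m}\sqrt{8/k^3}\,(e_k+e_k').$$

The operator $X_2^2X_3^2$ represents the connected product $P_{12}P_{13}P_{12}P_{14}P_{12}$, which is compact by Sec. 4. Its spectral radius at spin $l$ is $\|X_2X_3\|^2$, so this norm tends to zero. Thus $X_3e_k\to0$ and $\langle e_k,e_j'\rangle\to0$ for fixed $j,k$.

Since $\sum k^{-3}<\infty$, the spectral measure of $T$ in $JT^2\hat v$ tends weakly to $\sum_k16k^{-3}\delta_{1/\mu_k}$. Now use

$$h=\langle T\rangle+\mu\langle T^2\rangle+\mu^2\langle T^3\rangle+\mu^3\langle T^2\hat v,(1-\mu T)^{-1}T^2\hat v\rangle .$$

For nonreal $\mu$ we obtain

$$-\frac1{w_l}-2\mu S_1(m)\ \to\ \Psi(\mu)=1+4\mu^2\sum_{k\ge1}\frac1{k(\mu_k-\mu)}.\tag{B.1}$$

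In terms of the digamma function,

$$\Psi(\mu)=1+2\mu\Big[\psi(1)+\psi(\tfrac12)-\psi\big(1+\tfrac\mu2\big)-\psi\big(\tfrac{1-\mu}2\big)\Big].\tag{B.2}$$

**The recurrence at large spin.** Put $(a_l,c_l)=(-D_l/2\mu,\,C_l)$, and divide by $M_{11}$ at each double step. For $|\mu|$ bounded away from zero and $t\ge10(1+|\mu|)$,

$$\begin{aligned}a_{l+2}&=a_l+\Big(\frac1t+\frac1{t+1}\Big)\big(1+O(\mu^2/t^2)\big)c_l,\\ c_{l+2}&=\big(1+O(\mu^2/t^3)\big)c_l+\frac{8\mu^3(1+\mu)}{t^3}\big(1+O(1/t+|\mu|^2/t^2)\big)a_l.\end{aligned}\tag{B.3}$$

Let $L=S_1(m)-L_0$, with $L_0$ independent of $l$, and let $\tilde a_l=a_l-Lc_l$. Then $(\tilde a_l,c_l)$ evolves by matrices

$$1+O\big((1+L^2)|\mu|^4/t^3\big).\tag{B.4}$$

Take $L_0=0$. On a compact set of $\mu\ne0$, start at a large spin with the numerator and denominator of $w_l$ made coprime. By (B.4), $(\tilde a_l,c_l)$ converges uniformly to a holomorphic vector that vanishes nowhere. By (B.1) and analytic continuation, $\tilde a_\infty/c_\infty=\Psi/2\mu$. In particular (B.1) holds locally uniformly for all $\mu\ne0,\mu_k$.

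**(i)** At the root in question normalize $a_l=1$. Then $c_l=-8\mu^3/((\mu-2)J^2)$. By (B.4) the later changes of $\tilde a$ and $c$ are $O(l^{-2}\ln^2l)$. Summing the second equation of (B.3) now gives

$$c_\infty=c_l+\frac{2\mu^3(1+\mu)}{l^2}+O(l^{-3}).$$

Therefore

$$\frac1{\Psi(\mu)}=\frac{\mu^2(\mu-3)(\mu+2)}{(\mu-2)\,l^2}+O(l^{-3}).$$

The root stays in a compact set avoiding 0 and 2 (for $k=1$, by monotonicity). The only pole of $\Psi$ there is $\mu_k$, near which $1/\Psi=(\mu_k-\mu)/4k+O((\mu-\mu_k)^2)$. This gives (i).

**(ii)** By (B.2), $\Psi(2)=-11$. Near $\mu=2$ the equation $F_l=0$ reads

$$\mu-2=-\frac{4\mu^2}{J^2}\big(\Psi(\mu)+2\mu S_1(m)+o(1)\big).$$

It has a solution $\mu=2-16\big(4S_1(m)-11+o(1)\big)/J^2$. This lies in $(1,2)$, so it is the root in question, and (ii) follows.

**(iii)** Fix $\delta\in(0,1)$, put $\mu=(-1)^{k-1}(k-1+\delta)$, and let $k\to\infty$. Take $L_0=2\ln|\mu|+2\gamma_E$ and $\xi=2\mu^2/t$, so that $L=-\ln(\xi/2)-\gamma_E+O(1/t)$. For both signs of $\mu$, the reflection formula applied to (B.2) gives

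$$\frac{\tilde a_\infty}{c_\infty}=\frac\Psi{2\mu}+L_0\ \to\ \omega=\pi\tan\frac{\pi\delta}2 .$$

Normalize $c_\infty=1$. On $\xi\le\xi_0$, with $\xi_0$ small, the product of the matrices (B.4) is $1+O(\xi_0^2\ln^2\xi_0)$ uniformly in $k$. On any interval $\xi_0\le\xi\le\xi_1$, (B.3) is an Euler scheme, with step and relative errors tending to zero, for the system

$$\xi\frac{da}{d\xi}=-c,\qquad\xi\frac{dc}{d\xi}=-\xi^2a .$$

Letting $k\to\infty$ and then $\xi_0\to0$ selects the solution with $a=-\ln(\xi/2)-\gamma_E+\omega+o(1)$ at small $\xi$. This is $a=K_0+\omega I_0$, $c=\xi(K_1-\omega I_1)$. Consequently

$$y_l\to\frac{\omega I_1(\xi)-K_1(\xi)}{K_0(\xi)+\omega I_0(\xi)},\qquad y_l^*\to0 .$$

Thus $\mu F_l$ is eventually negative if $\omega<K_1/I_1$ and positive if $\omega>K_1/I_1$. By Sec. 3.3 the root lies between any two such points. This proves (iii) whenever $2k^2/l$ has a limit in $(0,\infty)$.

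Finally, $|\mu|-k+1$ lies in $(0,1)$ and increases with $l$ by Theorem 2. The limiting function increases continuously from 0 to 1 with $l/k^2$. The convergence is therefore uniform in $l$. ∎

## References

1. S. É. Derkachov and A. N. Manashov, *The spectrum of the anomalous dimensions of the composite operators in ε-expansion in the scalar φ⁴-field theory*, hep-th/9505110.
2. S. K. Kehrein, F. J. Wegner and Yu. M. Pis'mak, Nucl. Phys. **B402** (1993) 669.
3. S. K. Kehrein and F. J. Wegner, Nucl. Phys. **B424** (1994) 521.
4. S. K. Kehrein, *The spectrum of critical exponents in (φ²)²-theory in d = 4 − ε dimensions*, hep-th/9507044.
5. S. É. Derkachov and A. N. Manashov, *Generic scaling relation in the scalar φ⁴ model*, hep-th/9604173.
6. J. Henriksson, P. Kravchuk and B. Oertel, *Missing local operators, zeros, and twist-4 trajectories*, arXiv:2312.09283.
7. G. Fardelli, A. L. Fitzpatrick and E. Katz, *Towards large-spin effective theory II: O(2) model in d = 4 − ε*, arXiv:2508.20160.
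8. C. F. Dunkl, Trans. Amer. Math. Soc. **311** (1989) 167.
9. A. P. Polychronakos, Phys. Rev. Lett. **69** (1992) 703.
10. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978, Sec. XIII.5.
11. B. Sutherland, Phys. Rev. **A4** (1971) 2019.
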